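# Simplicity and smoothing of tropical vector bundles of arbitrary rank on degenerate Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ma and Suen gave a criterion for simplicity, and hence for smoothability, of certain rank two bundles attached to tropical Lagrangian multi-sections. We give a necessary and sufficient criterion for simplicity in every rank, and compute the dimension of the endomorphism algebra. For simply branched multi-sections we allow arbitrary polyhedral decompositions and arbitrary separated slopes. We then prove a smoothing theorem that also applies to non-simple bundles. In rank two and genus at least three we prove that simplicity is equivalent to unobstructedness. Finally, we construct tropical bundles that extend to no Gross–Siebert smoothing.

## 1. Introduction

Let $B$ be a closed, connected, oriented integral affine surface with singularities, and let $\mathscr P$ be a polyhedral decomposition with embedded cells. Let $X=X_0(B,\mathscr P,s)$ be the associated degenerate Calabi–Yau surface over $\mathbb C$ [GS1], assumed projective. It has a toric component $X_v$ for each vertex $v$, a curve $X_\tau\cong\mathbb P^1$ for each edge $\tau$, and a point $X_\sigma$ for each 2-cell $\sigma$. If $\mathscr P$ is *elementary*, every $X_v$ is $\mathbb P^2$.

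A tropical Lagrangian multi-section $\mathbb L$ of rank $r$ consists of an $r$-fold cover $\pi:L\to B$, branched only over vertices, and a multi-valued integral piecewise linear function $\varphi$ on $L$.

### Previous results

Chan, Ma and Suen [CMS] construct bundles $\mathcal E_0(\mathbb L,\mathbf k_s)$ on $X$ for $\mathbb L$ in a class $\mathscr S$ of simply branched multi-sections of any rank. Each ramification point is modelled on a rank two bundle $E_{m,n}$ on $\mathbb P^2$. In the subclass $\mathscr S_{m,n}$ the integers $m>n$ are fixed. Their main theorem [CMS, Theorem 6.4, Corollary 6.6] is:

> Let $\mathscr P$ be elementary and let $\mathbb L\in\mathscr S_{n+1,n}$ be connected of rank two. Then $\mathcal E_0(\mathbb L,\mathbf k_s)$ is simple if and only if there is no *minimal cycle*, that is, no boundary of a 2-cell free of branch points. In that case the pair $(X,\mathcal E_0)$ is smoothable.

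The smoothing step uses [CM]. The rank two case with $m\ge n+2$ is stated in [CMS, Remark 6.7]. For higher rank they give a sufficient condition for a class $\mathcal C$ of totally ramified covers, assuming that the local bundles exist [CMS, Theorem 6.13]; see Remark 4.2 below.

Later work constructs more general bundles [S2, S3], decides which rank two local models exist [S1, OS], and treats morphisms on $\mathbb P^2$ [NS]. To my knowledge, the criterion of [CMS] has not been improved.

### New results

We work with *bundles of type $\mathbb L$* (§2), which include all $\mathcal E_0(\mathbb L,\mathbf k_s)$. Such a bundle $\mathcal E$ has a summand $\mathcal E_x$ on the corresponding stratum of $X$ for each cell $x$ of $L$. For an edge $e$, the summand $\mathcal E_e$ is a line bundle on $\mathbb P^1$ whose degree $\deg e$ is the kink of $\varphi$ along $e$.

Let $P$ be the dual graph of $L\times_BL$. Its vertices are the ordered pairs of 2-cells of $L$ over a common 2-cell. Its edges are the ordered pairs $(e,e')$ of edges over a common edge. Give $(e,e')$ the degree $\deg e'-\deg e$.

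Delete from $P$ all edges of nonzero degree. A component of the remaining graph is a **basin** if none of its vertices lies on an edge of $P$ of negative degree. For an edge of degree zero, $\mathcal Hom(\mathcal E_e,\mathcal E_{e'})$ is trivial, so its two end fibres are canonically identified. Each basin thus carries a rank one local system. We call the basin **flat** if this local system is trivial.

**Theorem A.** *Let $\mathscr P$ be elementary, let $\mathcal E$ be of type $\mathbb L$ and of any rank, and let $\beta$ be the number of flat basins.*

1. *If $\mathbb L\in\mathscr S_{m,n}$ and $d=m-n$, then*
$$\dim\operatorname{End}\mathcal E=\beta+(d-1)N_1+\binom{d-1}{2}N_0 .$$
*Here $N_1$ counts the pairs $(e,e')$ of degree $d$ in which neither edge has a ramified endpoint. $N_0$ counts the pairs $(a,b)$ of vertices over a common vertex with $\mathcal E_a\cong\mathcal O(n)$ and $\mathcal E_b\cong\mathcal O(m)$.*
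2. *If all edges of $L$ have degree $n$ or $n+1$, with arbitrary ramification, then $\dim\operatorname{End}\mathcal E\le\beta$.*

*In particular, for connected $\mathbb L\in\mathscr S_{n+1,n}$ of any rank, $\mathcal E$ is simple if and only if the diagonal is the only flat basin.*

In rank two the off-diagonal basins are single vertices of $P$ and correspond to the minimal cycles, so we recover the theorem of [CMS]. In higher rank flatness cannot be omitted: simplicity can depend on $\mathbf k_s$ (Example 7.2).

**Theorem B**, stated in §4, computes $\operatorname{End}\mathcal E$ for arbitrary $\mathscr P$ and arbitrary separated slopes. It covers the whole of both classes $\mathscr S$ and $\mathcal C$.

A *smoothing* is a flat projective scheme $\mathcal X$ over $\mathbb C[[t]]$ with special fibre $X$ and smooth generic fibre. Smoothings exist in the positive and simple setting of [CMS], by [GS2, GHS].

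A rank one local system $\lambda$ on $L$ gives a *twist* $\mathcal E^\lambda$ (§2); changing $\mathbf k_s$ is such a twist. A loop $\gamma$ in $P$ has two projections $p_1\gamma,p_2\gamma$ to $L$. Call a basin **persistent** if it is flat and $[p_1\gamma]=[p_2\gamma]$ in $H_1(L,\mathbb Z)$ for all its loops $\gamma$.

**Theorem C.** *Let $B$ be a sphere and $L$ connected. Let $\mathcal X$ be a smoothing to which $\det\mathcal E$ extends; this is automatic if $\mathscr P$ is elementary. If some twist of $\mathcal E$ is simple, then every twist, simple or not, extends to $\mathcal X$ after a finite base change.*

*For elementary $\mathscr P$ and $\mathbb L\in\mathscr S_{n+1,n}$, some twist is simple if and only if the diagonal is the only persistent basin.*

Let $\mathcal A$ be an ample line bundle on $X$ that extends to a smoothing. Call $\mathcal E$ **unobstructed** if the following holds. For every surjection $R'\to R$ of local Artin $\mathbb C$-algebras and every deformation $X'$ of $(X,\mathcal A)$ over $R'$, every extension of $\mathcal E$ to $X'\otimes R$ extends to $X'$.

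**Theorem D.** *Let $B$ be a sphere, and let $\mathbb L$ have rank two, with $L$ connected of genus at least $3$. Suppose that a positive power of $\det\mathcal E$ is a power of $\mathcal A$; this is automatic if $\mathscr P$ is elementary. Then $\mathcal E$ is unobstructed if and only if it is simple.*

So in genus at least $3$, the minimal cycle condition of [CMS] is necessary as well as sufficient for unobstructedness.

**Theorem E.** *There are a positive, simple, elementary $(B,\mathscr P)$ and a connected $\mathbb L\in\mathscr S_{1,0}$ of rank two such that bundles of type $\mathbb L$ exist, but none extends to any Gross–Siebert smoothing of $X$, even after a finite base change.*

We do not classify all smoothable non-simple bundles.

## 2. Bundles of type $\mathbb L$

The surface $X$ is Gorenstein with trivial dualizing sheaf [GS1, §2]. There is an exact sequence
$$0\to\mathcal O_X\to\bigoplus_v\mathcal O_{X_v}\to\bigoplus_\tau\mathcal O_{X_\tau}\to\bigoplus_\sigma\mathcal O_{X_\sigma}\to0,\tag{1}$$
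as one checks monomial by monomial in the affine charts. So an endomorphism of a bundle is a collection of endomorphisms on the $X_v$ that agree on the $X_\tau$. The idea of organizing such collections on $L\times_BL$ is from [CMS, §1.3].

For each vertex $a$ of $L$ over $v$, fix a representative $\varphi_a$ of $\varphi$ near $a$. An edge $e\ni a$ lies over a ray $\rho$ of the fan of $X_v$, with primitive generator $n_\rho$. Let $\varphi_a(e)\in\mathbb Z$ be the derivative of $\varphi_a$ along $e$ in the direction $n_\rho$.

We always assume that $\mathbb L$ is *separated* [S1]: for fixed $a$ and $\rho$, the integers $\varphi_a(e)$ are distinct. This holds in the classes $\mathscr S$ and $\mathcal C$.

**Definition.** A *bundle of type $\mathbb L$* is a vector bundle $\mathcal E$ on $X$ with decompositions
$$\mathcal E|_{X_v}=\bigoplus_a\mathcal E_a,\qquad \mathcal E|_{X_\tau}=\bigoplus_e\mathcal E_e,\qquad \mathcal E|_{X_\sigma}=\bigoplus_c\mathcal E_c,$$
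indexed by the lifts of the cells to $L$, such that:

- The $\mathcal E_e$ and $\mathcal E_c$ have rank one.
- Each $\mathcal E_x$ restricts on a smaller stratum to the sum of the summands indexed by cells containing $x$.
- Each $\mathcal E_a$ is a toric bundle. For $c\ni a$, the line $\mathcal E_c$ is a weight space whose weight is the slope of $\varphi_a$ on $c$. For $e\ni a$ over $\rho$, the bundle $\mathcal E_e$ is the eigenbundle of weight $\varphi_a(e)$ for the one-parameter subgroup $n_\rho$.

The bundles of [CMS, §5] have this form by construction.

For a rank one local system $\lambda$ on $L$, the twist $\mathcal E^\lambda$ is glued from the pieces $\mathcal E_x\otimes H^0(x,\lambda)$. The twists form an algebraic family over the torus $\mathbf T=Z^1(L,\mathbb C^*)$ of cellular cocycles. Twisting multiplies the holonomy of a loop $\gamma$ in a basin by
$$\lambda(p_2\gamma)/\lambda(p_1\gamma).\tag{2}$$

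## 3. Proof of Theorem A

For elementary $\mathscr P$, we take $\mathbb L\in\mathscr S_{m,n}$ to mean that every $\mathcal E_a$ is $\mathcal O(m)$, $\mathcal O(n)$ or $E_{m,n}$, as in [CMS, §6]. We allow $L$ to be disconnected and to have several ramification points over one vertex.

Call edges of degree $m$ *heavy* and edges of degree $n$ *light*. Let $T$ be the triangulation dual to $\mathscr P$. Its triangles correspond to the planes of $X$, and $P$ covers its 1-skeleton.

**Local homomorphisms.** The bundle $E_{m,n}$ is $Q(n)$, where
$$Q=(\mathcal O\varepsilon_0\oplus\mathcal O\varepsilon_1\oplus\mathcal O\varepsilon_2)\big/\mathcal O(-d)\cdot(x_0^d\varepsilon_0+x_1^d\varepsilon_1+x_2^d\varepsilon_2).$$
Indeed, both have $c_1=m+n$, and both have Klyachko filtrations given by three distinct lines, with gap $d$ between the jumps.

Let $\{i,j,k\}=\{0,1,2\}$. At the $i$-th fixed point, $\varepsilon_i$ vanishes, and $\varepsilon_j,\varepsilon_k$ span the two summands. On the line $x_k=0$, the light summand is $\mathcal O\varepsilon_k$. The heavy summand is $\mathcal O(d)$, with $\varepsilon_j=x_i^d$ and $\varepsilon_i=-x_j^d$.

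We have $H^0(Q)=\mathbb C^3$, $H^0(Q(-d))=0$ and $Q^\vee\cong Q(-d)$. An endomorphism of $Q$ acts on $H^0(Q)$ and preserves the defining relation up to scale, so it is scalar.

Twist by $\mathcal O(-n)$ on each plane. The table lists the nonzero Hom spaces, together with the corresponding part of $P$ over the boundary of the triangle.

| Hom space | Basis | Part of $P$, with edge degrees |
|---|---|---|
| $\mathcal O\to\mathcal O$ or $\mathcal O(d)\to\mathcal O(d)$ | $1$ | triangle, all $0$ |
| $Q\to Q$ | $1$ | one hexagon, all $0$; one hexagon, alternately $d,-d$ |
| $\mathcal O\to Q$ | $\varepsilon_i$ | hexagon, alternately $0,d$ |
| $Q\to\mathcal O(d)$ | $\varepsilon_i\wedge(\cdot)$ | hexagon, alternately $0,d$ |
| $\mathcal O\to\mathcal O(d)$ | monomials | triangle, all $d$ |

In the remaining cases the Hom space is zero, and every vertex lies on an edge of negative degree.

Call a basis element *mixed* if it is a monomial in the last row involving at least two variables. Call it *pure* otherwise. On a coordinate line, call the constants and the $x_i^d$ pure, and the other monomials mixed. Restriction preserves the pure span and the mixed span. So $\operatorname{End}\mathcal E$ is the direct sum of a pure part and a mixed part.

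**The mixed part.** A monomial involving all three variables vanishes on the boundary of its plane and extends by zero. These monomials contribute $\binom{d-1}2N_0$.

A monomial involving exactly two variables is nonzero on exactly one line, in one component $\operatorname{Hom}(\mathcal E_e,\mathcal E_{e'})$. By the table, it can be matched on the neighbouring plane exactly when $e$ and $e'$ are unramified there too. These monomials contribute $(d-1)N_1$.

**The pure part.** Evaluating an endomorphism at the points $X_\sigma$ assigns an element of $\operatorname{Hom}(\mathcal E_c,\mathcal E_{c'})$ to each vertex $(c,c')$ of $P$. The assignment is *admissible*, meaning that it is parallel along edges of degree zero and vanishes at both ends of every edge of negative degree. The admissible assignments form a space of dimension $\beta$.

Consider the basins of the part of $P$ over one triangle. In the five rows of the table these are, respectively, the triangle, the first hexagon, three edges, three edges and three vertices. By the formulas above, each is the support of the values of exactly one pure basis element, and every pure basis element arises this way.

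So on each plane, evaluation is an isomorphism from the pure endomorphisms to the admissible assignments over that triangle. A pure section on a line is determined by its two end values. Hence pure endomorphisms on the planes glue exactly when their values agree. The pure part therefore has dimension $\beta$, which proves part 1.

**Part 2.** It suffices to show that evaluation is injective. All degrees in $P$ are at most $1$, so an endomorphism vanishing at all $X_\sigma$ vanishes on all $X_\tau$. On each plane it is then a section of $\mathcal End(\mathcal E)(-3)$. For $j\ge3$, the bundle $\mathcal End(\mathcal E)(-j)$ has no sections on the line $x_0=0$. So the section is divisible by every power of $x_0$, and is zero. ∎

**Remark 3.1.** Suppose $s$ is trivial and $\mathbb L\in\mathscr S_{m,n}$. Then the coordinates on adjacent planes agree. Identify the end fibres of each $\mathcal E_e\cong\mathcal O(l)$ by $x_i^l\leftrightarrow x_j^l$.

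This gives a rank one local system $\kappa$ on $L$ minus its ramification points. Its monodromy around each ramification point is $(-1)^3=-1$, with one sign from each heavy edge. Local systems of this kind are familiar from [GMN].

Conversely, any such $\kappa$ prescribes a gluing of the local bundles. One exists, because each component of $L$ has an even number of ramification points.

The holonomy of a loop $\gamma$ in a basin is $\kappa(p_2\gamma)/\kappa(p_1\gamma)$. So persistence is purely combinatorial here: each $p_2\gamma-p_1\gamma$ must bound a 2-chain in $L$ whose multiplicities at the ramification points have even sum.

## 4. Arbitrary slopes and decompositions

Now $\mathscr P$ is arbitrary, and we assume:

**(★)** Over each vertex, either there is at most one ramification point and it has index two, or there is a single point $a$, of index at least $3$, and $\mathcal E_a$ is simple.

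We use Klyachko's description of toric bundles [K]; see also [DJS]. The bundle $\mathcal E_a$ is given by a vector space $V_a$ with a filtration for each ray, jumping at the integers $\varphi_a(e)$. For each maximal cone there is a basis $(w_c)$ of $V_a$ adapted to both of its filtrations. The sections $\chi^{-m_c}w_c$ form a frame on the corresponding chart, where $m_c$ is the slope of $\varphi_a$ on $c$.

If $a$ has index two, the filtration for a ray $\rho$ is given by a line $\ell_\rho\subset V_a$. Call two rays *equivalent* if their lines coincide.

The line changes between consecutive rays exactly when the two branches of $\varphi_a$ change order. Going once around the vertex exchanges the branches, so the number of changes is odd. Hence there are at least three equivalence classes. In the class $\mathscr S$, the three rays are pairwise inequivalent.

### The graph of atoms

A **node** is a triple $\nu=(a,b,u)$, where $a,b$ are vertices of $L$ over a common vertex $v$, and $u$ is a character of the torus of $X_v$. For edges $e\ni a$ and $e'\ni b$ over a common ray $\rho$, define the *slack*
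$$\mu(e,e')=\varphi_b(e')-\varphi_a(e)-\langle u,n_\rho\rangle .$$

A pair of slack zero is a **port** of $\nu$. Along a port, $\varphi_b-\varphi_a-u$ is constant. Its integral transverse slopes into the two adjacent 2-cells of $L\times_BL$ are the *orders* of the port.

At the other end of $(e,e')$ there is exactly one node having $(e,e')$ as a port with the same orders. We say that these two ports are *matched*.

We attach **atoms** to each node. Each atom has a set of ports, possibly empty.

- **(R1)** The node $(a,a,0)$ has one atom, which has all the ports of the node. If $a$ has index at least $3$, the other nodes over $v$ have no atoms.
- **(R2)** Let $a$ and $b$ be unramified. If all slacks are nonnegative, there is one atom, which has all the ports. Otherwise there is none.
- **(R3)** In all other cases, let $\mu_\rho^-<\mu_\rho^+$ be the least and greatest slacks over $\rho$, and put $J=\{\rho:\mu^-_\rho<0\}$. There are no atoms if some $\mu_\rho^+<0$, or if $J$ contains inequivalent rays. Otherwise:
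  - **(a)** If $J\ne\emptyset$, there is one atom. Its ports are the pairs attaining $\mu^+_\rho=0$, and the pairs attaining $\mu^-_\rho=0$ with $\rho$ not equivalent to the rays in $J$.
  - **(b)** If $J=\emptyset$, sort the ports by the equivalence class of their ray, obtaining $k_\nu$ nonempty sets. Each set is the set of ports of one atom. If $k_\nu<2$, add $2-k_\nu$ atoms without ports. If $k_\nu\ge3$, call $\nu$ **resonant**.

Let $\Gamma$ be the graph whose vertices are the atoms, with an edge for each matched pair of ports that both belong to atoms. A component of $\Gamma$ is **closed** if every port of each of its atoms is matched with a port of an atom. These notions depend only on $\mathbb L$ and on the equivalence relations on rays.

Let $H_\nu$ be the space of linear maps $f:V_a\to V_b$ for which $f\chi^{-u}$ is regular on $X_v$. Then $\operatorname{End}(\mathcal E|_{X_v})$ is the direct sum of the $H_\nu$ for nodes over $v$.

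In the frames above, the entries of $f\chi^{-u}$ are $f_{c'c}\,\chi^{m_{c'}-m_c-u}$. The order of this monomial along a boundary curve is the slack. So $H_\nu$ is cut out by the vanishing of all entries of negative slack.

On restriction to a boundary curve, only the entries at ports survive. Each port therefore gives a linear *port map* from $H_\nu$ to a line. This line consists of the monomial rational sections of $\mathcal Hom(\mathcal E_e,\mathcal E_{e'})$ with the given orders at the two fixed points. The gluing data act by torus translations and preserve these lines. By (1),
$$\operatorname{End}\mathcal E=\{(f_\nu)\in\textstyle\bigoplus_\nu H_\nu:\ \text{the port maps agree at matched ports}\}.\tag{3}$$

**Lemma 4.1.** *There are one-dimensional quotients $W_\alpha$ of $H_\nu$, indexed by the atoms $\alpha$ of $\nu$, such that:*

1. *the port map of a port of $\alpha$ factors through an isomorphism defined on $W_\alpha$;*
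2. *the port map of a port belonging to no atom is zero;*
3. *$H_\nu\to\bigoplus_\alpha W_\alpha$ is injective, and its cokernel $R_\nu$ has dimension $k_\nu-2$ if $\nu$ is resonant, and is zero otherwise.*

*Proof.* Case (R2) is immediate. In case (R1) with index two, $f$ preserves three distinct lines and so is scalar. With index at least $3$, use (★). It remains to treat (R3).

Suppose $a$ is unramified and $b$ is ramified, and regard $f$ as a vector in $V_b$. The ray $\rho$ imposes:

- no condition if $\mu_\rho^-\ge0$;
- $f\in\ell_\rho$ if $\mu^-_\rho<0\le\mu^+_\rho$;
- $f=0$ if $\mu^+_\rho<0$.

The port map is the projection to $V_b/\ell_\rho$ when $\mu^-_\rho=0$, and is the identity of $\ell_\rho$ when $\mu^+_\rho=0$.

So $H_\nu=0$ when there are no atoms. In case (a), $H_\nu$ is the common line of the rays in $J$, and the nonzero port maps are exactly those listed. In case (b), $H_\nu=V_b$. We then take the $W_\alpha$ to be the quotients by the $k_\nu$ distinct lines that occur, adding further distinct lines if $k_\nu<2$.

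If $a$ is ramified and $b$ is not, apply the same argument to $V_a^*$ and the lines $\ell_\rho^\perp$.

Finally let $a=b$ have index two, with $u\ne0$. Put $t_\rho=\langle u,n_\rho\rangle$, and let $d_\rho>0$ be the gap between the two jumps, so that $\mu^\pm_\rho=\pm d_\rho-t_\rho$. The ray $\rho$ imposes:

- no condition if $t_\rho\le-d_\rho$;
- $f\ell_\rho\subset\ell_\rho$ if $-d_\rho<t_\rho\le0$;
- $fV_a\subset\ell_\rho$ and $f\ell_\rho=0$ if $0<t_\rho\le d_\rho$;
- $f=0$ if $t_\rho>d_\rho$.

The fan is complete, so some $t_\rho$ is positive. Thus $J\neq\emptyset$ and $f$ is nilpotent. A nonzero nilpotent map of a plane preserves only its kernel. So $H_\nu\ne0$ exactly in case (a), and it is then spanned by a nilpotent map whose kernel is the common line $\ell$ of the rays in $J$.

Its entry at a port with $t_\rho=d_\rho$ is nonzero. Its diagonal entries at rays with $t_\rho=0$ vanish. At a ray with $t_\rho=-d_\rho$, its entry $\ell_\rho\to V_a/\ell_\rho$ is nonzero exactly when $\ell_\rho\ne\ell$. These are the ports listed in (a). ∎

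The graph $\Gamma$ is finite, since only finitely many $H_\nu$ are nonzero. The port maps make the lines $W_\alpha$ into a rank one local system $W$ on $\Gamma$. Call a component *flat* if $W$ is trivial on it, and define *persistent* as for basins. Formula (2) holds here as well. If $L$ is connected, the nodes $(a,a,0)$ give one flat closed component, the *diagonal*.

**Theorem B.** *Let $\mathcal E$ be a bundle of type $\mathbb L$ satisfying* (★), *of any rank and over any $\mathscr P$. Let $\beta'$ be the number of flat closed components of $\Gamma$.*

1. *There is an exact sequence*
$$0\to\operatorname{End}\mathcal E\to\bigoplus_{K\text{ closed}}H^0(K,W)\cong\mathbb C^{\beta'}\xrightarrow{\ \partial\ }\bigoplus_{\nu\text{ resonant}}R_\nu ,$$
*where $\partial$ is induced by the maps $W_\alpha\to R_\nu$.*
2. *If there are no resonant nodes, as always happens in rank two, then $\dim\operatorname{End}\mathcal E=\beta'$. For connected $L$, the bundle is then simple if and only if the diagonal is the only flat closed component.*
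3. *Let $\mathscr P$ be elementary and $\mathbb L\in\mathscr S$, with $m,n$ allowed to vary. Then every closed component containing an atom of a resonant node is a single edge. These edges form a graph $\Theta$ on the set of resonant nodes, where an edge with only one resonant end counts as a leg. The map $\partial$ makes the lines $R_\nu$ into a local system on $\Theta$, and*
$$\dim\operatorname{End}\mathcal E=\beta'-\#\{\text{resonant nodes}\}+\theta,$$
*where $\theta$ is the number of components of $\Theta$ with no legs and trivial holonomy.*

*Proof.* By (3) and Lemma 4.1, an endomorphism is the same as a family $w_\alpha\in W_\alpha$ satisfying three conditions:

- It is parallel along the edges of $\Gamma$.
- It vanishes at every atom having a port whose partner belongs to no atom.
- It maps to zero in each $R_\nu$.

The first two conditions say that it is a section of $W$ vanishing on every component that is not closed. This proves part 1.

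Resonance requires exactly one of $a,b$ to be ramified, which is impossible in rank two. Part 2 follows.

For part 3, every fan is that of $\mathbb P^2$. So the orders of a port are the slacks of the two adjacent pairs over the other two rays. When exactly one of $a,b$ is ramified, the pairs attaining $\mu^-$ and $\mu^+$ alternate around the vertex, and the gap $\mu^+_\rho-\mu^-_\rho$ is the same for all three rays.

At a resonant node all $\mu_\rho^-$ vanish. So each of its three atoms has a single port, of orders $(d,d)$, where $d>0$ is the gap.

Suppose the matched port, over the ray $\rho$, belongs to an atom. We claim that this atom has no other port. Case (R1) cannot occur, since its orders are $(0,0)$. In case (R2), the other two slacks equal $d$. In case (R3), exactly one vertex is ramified, because $E_{m,n}$ is simple. There are then two possibilities:

- If $\mu_\rho^+=0$, then $\mu^-=d$ on both other rays, so there is no other port.
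- If $\mu^-_\rho=0$, then $\mu^+=d$ on both other rays, so their values of $\mu^-$ are equal. These rays are inequivalent and an atom exists, so the common value is nonnegative. We are thus in case (b), where each atom has at most one port.

This proves the claim.

At a resonant node, $R_\nu$ is a line and each map $W_\alpha\to R_\nu$ is an isomorphism. In $\operatorname{coker}\partial$, an edge of $\Theta$ therefore identifies the lines at its two ends, which defines the local system. A leg kills the line at its end. Hence $\dim\operatorname{coker}\partial=\theta$, and the formula follows from part 1. ∎

**Remark 4.2.** In the class $\mathcal C$ of [CMS, Definition 6.10], no difference of two slopes at a branch point lies in the dual cone. So the order of the sheets is reversed across each maximal cone, and the local monodromy has order at most two. As the monodromy is an $r$-cycle, a branched member of $\mathcal C$ has rank two. Thus $\mathcal C$ satisfies (★). The second alternative in (★) covers the situation intended in [CMS, §6.2], namely total ramification with simple local bundles.

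## 5. Proof of Theorem C

**Line bundles.** Since $B$ is a sphere, (1) gives $H^1(\mathcal O_X)=0$. So infinitesimal extensions of line bundles are unique when they exist.

A line bundle that is trivial on all components is given by a class in $H^1(B,\mathbb C^*)=0$, and so is trivial. It follows that $\det\mathcal E^\lambda$ does not depend on $\lambda$.

If $\mathscr P$ is elementary, a line bundle has the same degree on every plane. Hence $(\det\mathcal E)^p\cong\mathcal A^q$ for some $p>0$, where $\mathcal A$ is the polarization. Whenever such a relation holds, $\det\mathcal E$ extends over every infinitesimal deformation of $(X,\mathcal A)$. Indeed, $p$ times its obstruction class is the obstruction class of $\mathcal A^q$, which is zero. By Grothendieck's existence theorem, it then extends to $\mathcal X$.

**Simple bundles.** This step is standard; see [HL, §4.5] and [CM]. The obstruction to extending a bundle over a small extension lies in $H^2(\mathcal End\,\mathcal E)$, and its trace is the obstruction for the determinant. The trace map is Serre dual to $\mathbb C\to\operatorname{End}\mathcal E$, so it is an isomorphism when $\mathcal E$ is simple. A simple twist therefore extends to all orders, and hence to $\mathcal X$.

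**Arbitrary twists.** By hypothesis and semicontinuity, the simple twists form a dense open subset of the torus $\mathbf T$. Let $\mathcal M$ be the stack of vector bundles on the fibres of $\mathcal X$. It is algebraic and locally of finite type over $\mathbb C[[t]]$. Given any twist, choose a smooth chart $U\to\mathcal M$ of finite type and a $\mathbb C$-point $y\in U$ representing that twist.

The projection $U\times_{\mathcal M}\mathbf T\to\mathbf T$ is smooth, hence open. So $y$ is in the closure of the set of $\mathbb C$-points of $U$ that represent simple twists. Each of these lies on a section of $U$ over $\mathbb C[[t]]$, by the previous step and smoothness of the chart. Thus $y$ lies in the closure of the generic fibre of $U$.

It follows that the completed local ring of $U$ at $y$ has a one-dimensional integral quotient in which $t\ne0$. This quotient is finite over $\mathbb C[[t]]$, so its normalization is $\mathbb C[[t^{1/N}]]$ for some $N$. Pulling back the universal bundle gives the required extension.

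**The criterion.** By (2), a persistent basin is flat for every twist, while any other basin is flat only on a proper closed subset of $\mathbf T$. There are finitely many basins, so the last assertion follows from Theorem A. ∎

The same argument applies under (★) for arbitrary $\mathscr P$. If the diagonal is the only persistent closed component of $\Gamma$, then a general twist is simple by Theorem B, and Theorem C applies.

## 6. Proof of Theorem D

A simple $\mathcal E$ is unobstructed by §5. For the converse, write $h^i=\dim H^i(X,\mathcal End\,\mathcal E)$, and suppose that $\mathcal E$ is unobstructed with $h^0\ge2$. We derive a contradiction from a dimension count on a K3 surface of Picard number one. For counts of this kind, compare [M].

**Step 1: $h^1\ge 2g(L)\ge6$.** Tensor the last three terms of (1) with $\mathcal End\,\mathcal E$ and take global sections. The first cohomology of the resulting complex injects into $H^1(\mathcal End\,\mathcal E)$.

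The cellular cochain complex of $L$ embeds in this complex as the scalars on the summands $\mathcal E_x$. The constant section of $\mathcal End\,\mathcal E_e$ corresponds to a port only at the nodes $(a,a,0)$, where $H_\nu$ consists of scalars. So a cellular 1-cocycle that is a coboundary in the large complex is already a cellular coboundary. Hence $H^1(L,\mathbb C)$ injects into $H^1(\mathcal End\,\mathcal E)$.

**Step 2: passage to a general K3 surface.** Embed $X$ by a high power of $\mathcal A$, and let $\mathcal H$ be a small open neighbourhood of $[X]$ in the Hilbert scheme. Its members have trivial dualizing sheaf. Its smooth members are K3 surfaces, and $[X]$ lies in the closure of their locus. Those of Picard number one are dense in that locus, by local Torelli [H, Chapter 6].

By unobstructedness, the stack of bundles on the fibres over $\mathcal H$ is smooth over $\mathcal H$ on a connected open neighbourhood $\mathcal U$ of $[\mathcal E]$. Its relative dimension at a bundle $E$ is $h^1(\mathcal End\,E)-h^0(\mathcal End\,E)$. This number and $\chi(\mathcal End\,E)$ are constant on $\mathcal U$. By Serre duality, $h^0$ and $h^1$ are then constant too.

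The image of $\mathcal U$ in $\mathcal H$ is open, so it contains a K3 surface $Y$ of Picard number one. The fibre $\mathcal U_Y$ is a nonempty smooth stack of dimension $h^1-h^0$, and all its automorphism groups have dimension $h^0$.

**Step 3: counting parameters.** Every line bundle on $Y$ has $H^1=0$. Since $h^1>0$, no $E\in\mathcal U_Y$ is a sum of line bundles. Being non-simple, $E$ therefore has a nonzero nilpotent endomorphism. Its kernel gives a nonsplit sequence
$$0\to A\to E\to I_Z\otimes A'\to0 .$$
Here $A,A'$ are line bundles and $Z$ has length $\ell\ge1$. The line bundle $D=A\otimes A'^{-1}$ has a section, so it is ample or trivial.

The extension group is dual to $H^1(I_Z\otimes D^{-1})$. It has dimension $\ell$ if $D$ is ample, and $\ell-1$ if $D$ is trivial. For fixed $(A,A',\ell)$, these extensions up to scale are thus parametrized by a variety of dimension $3\ell-1$ or $3\ell-2$, respectively.

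Countably many such families cover $\mathcal U_Y$, so one of them dominates a component. The nonempty fibres of its map to the stack have dimension at least $h^0$. So this family has dimension at least $h^1$.

On the other hand, $h^0\ge1+h^0(D)$, and Riemann–Roch gives
$$h^1=2h^0-8+4\ell-D^2 .$$

- If $D$ is ample, then $h^0(D)=2+D^2/2$. So $4\ell-2\le h^1\le3\ell-1$, which forces $h^1\le2$.
- If $D$ is trivial, then $4\ell-4\le h^1\le3\ell-2$, which forces $h^1\le4$.

Both cases contradict Step 1. ∎

## 7. Examples and proof of Theorem E

In this section $s$ is trivial and $T$ is a simplicial sphere. So $X$ is the Stanley–Reisner surface of $T$.

A multi-valued piecewise linear function is determined by its kinks. To give a member of $\mathscr S_{m,n}$, it therefore suffices to give a covering of the 1-skeleton of $T$, with edges marked heavy or light. The boundary of each triangle must lift to triangles with constant marking and hexagons with alternating marking. Bundles of this type exist by Remark 3.1. In our examples there is at most one hexagon over each triangle, as in [CMS].

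We use two constructions.

**(I)** Take a proper vertex colouring $\operatorname{col}$ of a triangulated sphere or disc, using exactly $r+1$ colours. Label the sheets over a vertex $p$ by the colours other than $\operatorname{col}(p)$. Over an edge $pq$, join $(p,\operatorname{col}q)$ to $(q,\operatorname{col}p)$ by a heavy edge. For every other colour $i$, join $(p,i)$ to $(q,i)$ by a light edge. Each triangle lifts to one alternating hexagon and $r-2$ light triangles.

**(II)** Colour the triangles black and white, with an even number of black triangles at each interior vertex. Give each edge one heavy and one light lift. Let the heavy lifts of two sides of a triangle meet exactly when the triangle is white. This gives a double cover branched at the black triangles.

Let $T_k$ be the boundary of a tetrahedron with each face cut into $k^2$ triangles. Its vertices are the $w\in\mathbb Z_{\ge0}^4$ with coordinate sum $k$ and some coordinate zero. For $k\ge5$, it is dual to a positive, simple, elementary $(B,\mathscr P)$. One places four singular points symmetrically on distinct unit segments of each edge of the tetrahedron, as in [CMS, Example 6.8], where $k=5$.

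### Example 7.1: simple bundles in every rank

Consider construction (I). Deleting the vertices of one colour leaves the 1-skeleton connected, because a path can be rerouted through the link of each deleted vertex. So the sheets with a given label form a connected graph. Two labels are joined whenever the two colours are adjacent, so $L$ is connected.

Take an off-diagonal vertex of $P$ over $p$, with labels $(i,j)$. Choose a path from $p$ to a vertex of colour $i$ that avoids colour $j$, and stop at the first vertex of colour $i$. Its lift to $P$ consists of edges of degree zero followed by one edge of negative degree. Hence the diagonal is the only basin. Also $N_0=N_1=0$.

On a sphere, all bundles of this type are therefore simple, for all $m>n$. They extend to every smoothing of $X$. By the four colour theorem, every rank $r$ with $3\le r<\#\{\text{vertices of }T\}$ occurs.

### Example 7.2: smoothable, indecomposable, non-simple bundles

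Take $T_6$, with height function $w_1+w_2$, and let $m=n+1$. The levels $1,\dots,5$ are 12-cycles, and the levels $0$ and $6$ are paths. We construct a multi-section of rank three.

Write the vertices of level $5$ as $y_i$, for $i\in\mathbb Z/12$. Write those of level $6$ as $z_0,\dots,z_6$, with $z_i$ adjacent to $y_i,y_{i+1},y_{-i},y_{1-i}$. Colour the cap of height at least $4$ as follows:

- The vertex of level $4$ adjacent to $y_i$ and $y_{i+1}$ gets colour $i+2\bmod 3$.
- $y_i$ gets colour $i\bmod3$, except that $y_0$ and $y_6$ get colour $3$.
- $z_0,\dots,z_6$ get colours $2,0,3,2,3,0,2$.

This is a proper 4-colouring. Apply (I) to this cap, and likewise to the cap of height at most $2$.

On the belt between the caps, make a triangle black exactly when it has an edge on level $3$, the equator. Apply (II), and add one separate light sheet.

Along the boundary of each cap, both constructions give one light cycle and a double cover on which heavy and light edges alternate. So they glue to a connected $\mathbb L\in\mathscr S_{n+1,n}$.

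The equator has three lifts:

- $\gamma_0$, on the added sheet, where all edges are light;
- $\gamma_1$, which is light and has heavy transverse edges;
- $\gamma_2$, which is heavy and has light transverse edges.

By the argument of Example 7.1, no off-diagonal basin has a vertex over a cap. An off-diagonal pair over the equator whose first entry is on $\gamma_1$ or $\gamma_2$ lies on an edge of negative degree. The pairs on $(\gamma_0,\gamma_2)$ are joined to the caps by edges of degree zero. The pairs on $(\gamma_0,\gamma_1)$ form a cycle whose transverse edges have positive degree. This cycle is the only off-diagonal basin.

The three lifts cut $L$ into two connected pieces, so $[\gamma_0]\ne[\gamma_1]$ in $H_1(L,\mathbb Z)$. By Theorem A and Remark 3.1, $\mathcal E$ is simple exactly when $\kappa(\gamma_0)\ne\kappa(\gamma_1)$.

On the nonempty hypersurface $\kappa(\gamma_0)=\kappa(\gamma_1)$ we have $\operatorname{End}\mathcal E\cong\mathbb C[x]/(x^2)$, since the extra endomorphism has square zero at every $X_\sigma$. These bundles are indecomposable and have $H^2(\mathcal End_0\,\mathcal E)\ne0$, so the criteria of [CM] and [CMS] do not apply. They are smoothable by Theorem C.

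### Proof of Theorem E

We use one property of a Gross–Siebert smoothing $\mathcal X$. Away from the curves $X_\tau$ whose edges contain singular points of $B$, it is formally locally the toric degeneration given by the cones over the cells of $\mathscr P$.

Let $U\subset B$ be a disc that is a union of 2-cells and contains no singular points. The polarization has a single-valued, strictly convex, integral piecewise linear representative $\psi$ on $U$. Consider the divisor $\sum_{v\in U}\psi(v)X_v$. In the toric charts it is Cartier along each $X_v$ with $v$ interior to $U$, and it restricts there to the ample line bundle defined by $\psi$. It is zero on the generic fibre. Degrees are constant in flat families, so:

**(†)** No complete curve in the geometric generic fibre specializes into the union of the $X_v$ with $v$ interior to $U$.

Take $T=T_{60}$, with $V$ vertices and $F=2V-4$ triangles. Let $o=(20,20,20,0)$. Apply (II) with $(m,n)=(1,0)$, making black exactly the six triangles at $o$. Let $\mathcal E$ be any bundle of this type.

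By (1),
$$\chi(\mathcal E)=(4F-6)-3(3V-6)+2V=V-4.$$

The proof of Theorem A, applied to $\mathcal O\oplus\mathcal E$, shows that $H^0(\mathcal E)$ has one basis vector for each flat component of the light subgraph of the covering. That subgraph has $V-4$ components:

- $V-7$ isolated vertices;
- two trees with three edges each, centred over $o$;
- one copy of the 1-skeleton of the white disc.

Each component meets a heavy edge, so the same proof gives $h^2(\mathcal E)=h^0(\mathcal E^\vee)=0$. Since $h^0(\mathcal E)\le V-4=\chi(\mathcal E)$, we get $H^1(\mathcal E)=0$, and every component is flat.

The section belonging to the white disc vanishes nowhere on the white planes. On each black plane it is a nonzero multiple of the generator $\varepsilon_i$ that vanishes at $o$. Its only zero is therefore the point $o$.

Suppose that $\mathcal E$ extends after a finite base change. Let $E$ be the resulting bundle on the geometric generic fibre, which is a K3 surface. Then $H=\det E$ is ample with $H^2=F$, and Riemann–Roch gives $c_2(E)=6$.

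Our section extends, because $H^1(\mathcal E)=0$. The resulting section $\xi$ of $E$ has a finite zero set, which specializes to $o$. This set is nonempty, because $c_2(E)\ne0$.

We now follow Reider's method [R]. Since $H^2>4c_2(E)$, Bogomolov's theorem gives an exact sequence
$$0\to A\to E\to I_Z\otimes A'\to0,$$
with $A,A'$ line bundles, $(A-A')\cdot H>0$ and $(A-A')^2\ge F-24$. By the Hodge index theorem,
$$F-2A'\cdot H=(A-A')\cdot H\ge\sqrt{F(F-24)}\ge F-24 .$$
Hence $A'\cdot H\le12$.

The section $\xi$ does not come from $A$, since $A\cdot H>0$ and $\xi$ vanishes on no curve. So it gives a nonzero section of $A'$ that vanishes at the zeros of $\xi$. We obtain an irreducible curve of degree at most $12$ through a zero of $\xi$.

The specialization of this curve is connected, contains $o$, and has at most $12$ irreducible components. It therefore lies in planes whose vertices are all within distance $12$ of $o$ in $T$. The 2-cells dual to the vertices within that distance form a disc $U$ without singular points. This contradicts (†). ∎
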